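\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Natural}{\mathbb N}
\newcommand{\Free}{\mathcal F}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\duality}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[The Daugavet property in spaces of Lipschitz functions]
{A direct proof of the characterisation of the Daugavet property in spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

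\begin{abstract}
We give a short, self-contained proof of a theorem of Garc\'ia-Lirola, Proch\'azka and Rueda Zoca: for a complete metric space $M$, each of the spaces $\Lip(M)$ and $\Free(M)$ has the Daugavet property exactly when $M$ is a length space. Sufficiency comes from truncating the difference of two Lipschitz functions. For necessity, one application of the Daugavet equation to an explicit rank-one operator produces an approximate midpoint of two given points.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Daugavet equation} for an operator $T$ on a Banach space $X$ is the identity
\begin{equation}\label{eq:daugavet}
\norm{I+T}=1+\norm{T},
\end{equation}
and $X$ has the \emph{Daugavet property} when it holds for all operators of rank one. The name goes back to \cite{dau}, which deals with compact operators on $C([0,1])$. Accounts of the theory can be found in \cite{kmrw,wer}.

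Answering a question from \cite{wer}, Ivakhno, Kadets and Werner \cite{ikw} proved that $\Lip(M)$ has the Daugavet property for every length space $M$. Garc\'ia-Lirola, Proch\'azka and Rueda Zoca \cite{gpr} then showed that, among complete metric spaces, the length spaces are the only ones for which $\Lip(M)$, or its predual $\Free(M)$, has this property. The purpose of this note is to prove the whole characterisation (Theorem~\ref{th:main}) directly from \eqref{eq:daugavet}.

Both halves of the original proof pass through \emph{locality}, which means that every Lipschitz function almost attains its norm at pairs of arbitrarily close points. For sufficiency, differentiation along a curve gives infinitely many places where this happens. A second function is modified near those places using McShane's extension theorem, and a description of the Daugavet property by convex hulls finishes the argument. For necessity, a description by slices is turned into a metric inequality. Applied with an average of four test functions, it shortens an almost norming pair by a fixed factor. Iteration gives locality, and a further argument shows that complete local spaces are length spaces.

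Later papers contain stronger results, from which either half can be recovered. Sufficiency follows from the theorem of Haller, Ostrak and P\~oldvere \cite{hop} on local functions, which relies on representing functionals by finitely additive measures. It also follows from the vector-valued theorem of Medina and Rueda Zoca \cite{mr}, whose proof starts from the same infinite set of places as in \cite{ikw}. Necessity follows by combining the description of strongly exposed points in \cite{gpr} with the theorem of Avil\'es and Mart\'inez-Cervantes \cite{am} on property~(Z), or from Veeorg's inductive construction of denting points \cite{vee}. Versions for a single pair of points are studied in \cite{jr,aal}.

The proof below does not use locality, differentiation, Lipschitz extension, extremal structure or any geometric reformulation of the Daugavet property. It rests on two observations. First, if $f$ and $g$ are $1$-Lipschitz, then so is $g+\theta\circ(f-g)$ for every non-decreasing $1$-Lipschitz $\theta\colon\Real\to\Real$. This gives all the perturbations that we need, with no loss in the norm. Second, for a suitable difference of two cones, a pair of points that almost witnesses \eqref{eq:daugavet} already consists of approximate midpoints, so there is nothing to iterate.

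Several ingredients are borrowed. Averaging $n$ perturbations of a function is the strategy of \cite[Theorem~3.1]{ikw}, and perturbing a function by composition on the range is a technique of \cite{mr}. Differences of two cones occur in \cite[Proposition~2.8]{ikw}. Up to normalisation, ours is the one used in \cite{gpr} to pass from locality to the length property; here it is put into the operator itself. The elementary estimate \eqref{eq:upper} can be found in \cite{vee}. As far as we know, what is new is Proposition~\ref{prop:mix} and the one-step argument of Lemma~\ref{lem:midpoint}.

Section~\ref{sec:metric} contains two simple facts about length spaces. The characterisation is proved in Section~\ref{sec:daugavet}, and Section~\ref{sec:remarks} records two quantitative by-products.

\medskip
\textbf{Notation:} Scalars are real, and $B_X$ and $S_X$ stand for the closed unit ball and the unit sphere of $X$. Every metric space $(M,d)$ has a base point $0$ and, to exclude a trivial case, at least one other point. The Banach space $\Lip(M)$ consists of the Lipschitz functions $f\colon M\to\Real$ with $f(0)=0$, normed by the least Lipschitz constant $\norm{f}_L$. The \emph{Lipschitz-free space} $\Free(M)$ is the closed linear span in $\Lip(M)^*$ of the evaluation functionals $\delta_x$, $x\in M$. We take for granted only the standard facts that $\norm{\delta_x-\delta_y}=d(x,y)$ and that $\Free(M)^*=\Lip(M)$ isometrically (see \cite{wea}). For $x\neq y$ we write
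\[
m_{xy}:=\frac{\delta_x-\delta_y}{d(x,y)}\in S_{\Free(M)}.
\]
Since $\norm{g}_L=\sup_{u\neq v}|\duality{g,m_{uv}}|$, every bounded operator $R$ on $\Free(M)$ satisfies
\begin{equation}\label{eq:opnorm}
\norm{R}=\norm{R^*}=\sup_{\norm{g}_L\leq 1}\ \sup_{u\neq v}|\duality{g,Rm_{uv}}|=\sup_{u\neq v}\norm{Rm_{uv}}.
\end{equation}

\section{Length spaces, midpoints and chains}\label{sec:metric}

\begin{definition}
A metric space $M$ is a \emph{length space} if any two points $x,y\in M$ can be joined by curves whose lengths are arbitrarily close to $d(x,y)$.
\end{definition}

We begin with the classical midpoint criterion (see \cite[Section~2.4]{bbi}) and include its proof. This is the only place where completeness of $M$ is needed.

\begin{lemma}\label{lem:length}
Let $M$ be a complete metric space. Suppose that, whenever $x\neq y$ and $d(x,y)<\ell$, some $z\in M$ satisfies $\max\{d(x,z),d(y,z)\}<\ell/2$. Then $M$ is a length space.
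\end{lemma}

\begin{proof}
Such a point also exists when $x=y$, namely $z=x$. Given $x,y\in M$ and $\ell>d(x,y)$, put $\gamma(0)=x$ and $\gamma(1)=y$. Applying the hypothesis to consecutive points, we define $\gamma$ inductively on the dyadic rationals of $[0,1]$ so that
\[
d\bigl(\gamma(k2^{-n}),\gamma((k+1)2^{-n})\bigr)<2^{-n}\ell\qquad(0\leq k<2^n).
\]
By the triangle inequality $\gamma$ is $\ell$-Lipschitz. By completeness it extends to an $\ell$-Lipschitz map on $[0,1]$, which is a curve from $x$ to $y$ of length at most $\ell$.
\end{proof}

In the other direction, we only need to cut a curve into equal pieces.

\begin{lemma}\label{lem:chain}
Let $M$ be a length space, $f\in S_{\Lip(M)}$, $0<\lambda<1$ and $n\in\Natural$. Then there are $x_0,\dots,x_n\in M$ such that
\[
f(x_j)-f(x_{j-1})>\lambda\, d(x_j,x_{j-1})\qquad(1\leq j\leq n).
\]
\end{lemma}

\begin{proof}
Let $\kappa=(n-1+\lambda)/n<1$. Choose $x,y\in M$ with $f(x)-f(y)>\kappa\, d(x,y)$, and then a curve from $y$ to $x$ whose length $\ell$ still satisfies $f(x)-f(y)>\kappa\ell$. Let $y=x_0,x_1,\dots,x_n=x$ divide it into $n$ arcs of length $t=\ell/n$, so that $d(x_j,x_{j-1})\leq t$. The $n$ numbers $f(x_j)-f(x_{j-1})$ are at most $t$, and their sum exceeds $(n-1+\lambda)t$. Hence each of them exceeds $\lambda t$.
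\end{proof}

\section{Metric characterisation of the Daugavet property}\label{sec:daugavet}

Our first tool makes a function $g$ follow another function $f$ along any one step of a chain, while hardly changing $g$ on average. It is valid in every metric space.

\begin{proposition}\label{prop:mix}
Let $f,g\in B_{\Lip(M)}$ and $w=f-g$. Suppose that $x_0,\dots,x_n\in M$ satisfy $w(x_0)<\dots<w(x_n)$. Then there are $h_1,\dots,h_n\in B_{\Lip(M)}$ such that
\begin{enumerate}[(a)]
\item $h_j(x_j)-h_j(x_{j-1})=f(x_j)-f(x_{j-1})$ for every $j$;
\item $\bigl\Vert g-\frac1n\sum_{j=1}^n h_j\bigr\Vert_L\leq \frac2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
\theta_j(s)=\int_0^s \chi_{[w(x_{j-1}),\,w(x_j)]}(t)\,dt\quad(s\in\Real),
\qquad h_j=g+\theta_j\circ w.
\]
Clearly $h_j(0)=0$. Let $u,v\in M$. As $\theta_j$ is non-decreasing and $1$-Lipschitz, there is $\alpha\in[0,1]$ with $\theta_j(w(u))-\theta_j(w(v))=\alpha\,(w(u)-w(v))$. Therefore
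\[
h_j(u)-h_j(v)=\alpha\bigl(f(u)-f(v)\bigr)+(1-\alpha)\bigl(g(u)-g(v)\bigr),
\]
which shows that $\norm{h_j}_L\leq1$. For $u=x_j$ and $v=x_{j-1}$ we have $\alpha=1$, and this is (a). Finally, the $n$ intervals have disjoint interiors, so $\theta=\sum_j\theta_j$ is $1$-Lipschitz. Thus $\sum_j h_j-ng=\theta\circ w$ has norm at most $\norm{w}_L\leq2$, and this is (b).
\end{proof}

We now state the characterisation. It is the main theorem of \cite{gpr}, and the implication (i)$\Rightarrow$(ii) is due to \cite{ikw}.

\begin{theorem}\label{th:main}
For a complete pointed metric space $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is a length space;
\item $\Lip(M)$ has the Daugavet property;
\item $\Free(M)$ has the Daugavet property.
\end{enumerate}
\end{theorem}

To recover the metric condition we use a single operator. Given $x\neq y$ in $M$ and $0<\varepsilon<1$, let $r=\frac{1+\varepsilon}{2}d(x,y)$ and consider the $1$-Lipschitz cones
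\[
p(z)=\max\{r-d(x,z),0\},\qquad q(z)=\max\{r-d(y,z),0\}.
\]
Let $f=p-q-p(0)+q(0)\in\Lip(M)$ and define
\begin{equation}\label{eq:T}
T\colon\Free(M)\to\Free(M),\qquad T\mu=\duality{f,\mu}m_{xy}.
\end{equation}
Since $r<d(x,y)$, we have $f(x)-f(y)=2r$. Hence $\norm{T}=\norm{f}_L\geq1+\varepsilon$.

\begin{lemma}\label{lem:midpoint}
If the operator \eqref{eq:T} satisfies $\norm{I-T}>1+\norm{T}-\varepsilon$, then there is $u\in M$ with
\[
\max\{d(x,u),d(y,u)\}<\frac{1+3\varepsilon}{2}\,d(x,y).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:opnorm} there are $u\neq v$ such that, with $a=\duality{f,m_{uv}}$,
\[
\norm{m_{uv}-a\,m_{xy}}>1+\norm{f}_L-\varepsilon.
\]
Interchanging $u$ and $v$ if necessary, we may assume that $a\geq0$. The left-hand side is then at most $1+a$, so $a>\norm{f}_L-\varepsilon\geq1$. As $a\leq\norm{f}_L$, it follows that
\begin{equation}\label{eq:lower}
\norm{m_{uv}-m_{xy}}\geq\norm{m_{uv}-a\,m_{xy}}-(a-1)>2-\varepsilon.
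\end{equation}

The inequality $a>1$ says that
\[
d(u,v)<\bigl(p(u)-p(v)\bigr)+\bigl(q(v)-q(u)\bigr).
\]
Neither bracket exceeds $d(u,v)$, so both are positive. Since $p,q\geq0$, we get $p(u)>0$ and $q(v)>0$. Consequently $d(x,u)<r$, $d(y,v)<r$ and
\[
d(u,v)<p(u)+q(v)=2r-d(x,u)-d(y,v).
\]
In terms of
\[
\sigma=\frac{d(x,u)+d(y,v)}{d(x,y)}\qquad\text{and}\qquad\tau=\frac{d(u,v)}{d(x,y)},
\]
this reads $\sigma<1-\tau+\varepsilon$. On the other hand,
\begin{equation}\label{eq:upper}
\norm{m_{uv}-m_{xy}}
=\norm{(1-\tau)m_{uv}+\frac{(\delta_u-\delta_x)+(\delta_y-\delta_v)}{d(x,y)}}
\leq|1-\tau|+\sigma.
\end{equation}
Comparing with \eqref{eq:lower}, we obtain $2-2\varepsilon<|1-\tau|+(1-\tau)$. The right-hand side equals $2\max\{1-\tau,0\}$ and $\varepsilon<1$, so $\tau<\varepsilon$. Thus $d(x,u)<r$ and
\[
d(y,u)\leq d(y,v)+d(v,u)<r+\varepsilon\, d(x,y)=\frac{1+3\varepsilon}{2}\,d(x,y).\qedhere
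\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i)$\Rightarrow$(ii). Write a rank-one operator on $\Lip(M)$ as $Rh=\varphi(h)f$, where $f\in S_{\Lip(M)}$ and $\varphi\in\Lip(M)^*$, so that $\norm{R}=\norm{\varphi}$. Fix $g\in\Lip(M)$ and $\lambda$ with $\norm{g}_L<\lambda<1$, and fix $n\in\Natural$. Take $x_0,\dots,x_n$ from Lemma~\ref{lem:chain}. Because $\norm{g}_L<\lambda$, the function $f-g$ strictly increases along these points, so Proposition~\ref{prop:mix} provides $h_1,\dots,h_n\in B_{\Lip(M)}$. By (b), some $j$ satisfies $\varphi(h_j)\geq\varphi(g)-\frac2n\norm{\varphi}$. Evaluating at $x_j$ and $x_{j-1}$ and using (a), we get
\begin{align*}
\norm{I+R}\geq\norm{h_j+\varphi(h_j)f}_L
&\geq|1+\varphi(h_j)|\,\frac{f(x_j)-f(x_{j-1})}{d(x_j,x_{j-1})}\\
&\geq\lambda\Bigl(1+\varphi(g)-\frac2n\norm{\varphi}\Bigr).
\end{align*}
Let $n\to\infty$ and $\lambda\to1$, and take the supremum over $\norm{g}_L<1$. This gives $\norm{I+R}\geq1+\norm{R}$, and the reverse inequality is trivial.

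(ii)$\Rightarrow$(iii). If $R$ is a rank-one operator on $\Free(M)$, then $R^*$ is a rank-one operator on $\Lip(M)$. Hence $\norm{I+R}=\norm{I+R^*}=1+\norm{R^*}=1+\norm{R}$.

(iii)$\Rightarrow$(i). Let $x\neq y$ and $\ell>d(x,y)$. Choose $0<\varepsilon<1$ with $(1+3\varepsilon)d(x,y)\leq\ell$, and let $T$ be given by \eqref{eq:T}. The Daugavet equation for $-T$ reads $\norm{I-T}=1+\norm{T}$, so Lemma~\ref{lem:midpoint} yields a point at distance less than $\ell/2$ from both $x$ and $y$. By Lemma~\ref{lem:length}, $M$ is a length space.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}
Let $M$ be a length space, $f,g\in S_{\Lip(M)}$, $\varepsilon>0$ and $n\in\Natural$. Then $g$ lies at distance at most $2/n$ from the set of averages of $n$ elements of
\[
\{h\in B_{\Lip(M)}:\norm{f+h}_L>2-\varepsilon\}.
\]
Indeed, for $0<c<1$ use Lemma~\ref{lem:chain} with $\max\{c,1-\varepsilon/2\}<\lambda<1$ and apply Proposition~\ref{prop:mix} to $f$ and $cg$. By (a) we have $\norm{f+h_j}_L>2\lambda>2-\varepsilon$ for all $j$, and it remains to let $c\to1$ in (b). This recovers the uniform Daugavet property of $\Lip(M)$ noted in \cite{gpr}, where the bound is $(4+2\varepsilon)/n$ and the functions have norm at most $1+\varepsilon$.
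\end{remark}

\begin{remark}
Lemma~\ref{lem:midpoint} also measures how badly \eqref{eq:daugavet} fails. Suppose that $x\neq y$, that $0<\varepsilon<1$, and that the open balls of radius $\frac{1+3\varepsilon}{2}d(x,y)$ around $x$ and $y$ are disjoint. Then the operator \eqref{eq:T} satisfies
\[
\norm{I-T}\leq1+\norm{T}-\varepsilon.
\]
Since $\duality{f,m_{xy}}=1+\varepsilon$, this operator is a positive multiple of a projection onto the line spanned by $m_{xy}$.
\end{remark}

\end{document}
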